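\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\emphdef}[1]{\textbf{\emph{#1}}}
\newcommand{\num}[1]{\overline{#1}}
\newcommand{\code}[1]{\ulcorner #1\urcorner}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\st}[1]{\langle #1\rangle}
\newcommand{\eqb}{=_{\beta}}
\newcommand{\wh}{\rightarrow_{\mathtt{w}}}
\newcommand{\whs}{\twoheadrightarrow_{\mathtt{w}}}
\newcommand{\bs}{\twoheadrightarrow_{\beta}}
\newcommand{\Be}{\sim_{\mathtt{Be}}}
\newcommand{\LL}{\sim_{\mathtt{LL}}}
\newcommand{\Bo}{\sim_{\mathtt{Bo}}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Th}{\mathtt{Th}}
\newcommand{\Succ}{\mathtt{Succ}}
\newcommand{\Eq}{\mathtt{Eq}}
\newcommand{\Loop}{\mathtt{Loop}}
\newcommand{\lam}{\mathtt{lam}}
\newcommand{\ap}{\mathtt{ap}}

\title{Mute Terms, Berarducci Trees and Domain Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
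\institute{}

\begin{document}
\maketitle

\begin{abstract}
We prove that equality of Berarducci trees is not the theory of any reflexive
cpo, nor of any stable or strongly stable model of the $\lambda$-calculus.
In fact, such a model equates the terms with the same Berarducci tree exactly
when it satisfies the approximation theorem for L\'evy--Longo trees. Hence
only two consistent B\"ohm-like theories have a domain model: those of B\"ohm
trees and of L\'evy--Longo trees. The same method shows that the set of mute
terms, although easy, is not graph-easy.
\end{abstract}

\section{Introduction}

Giving a meaning to $\lambda$-terms starts with a decision about which of them
are \emph{undefined}. The traditional choice is the set of \emph{unsolvable}
terms, those without a head normal form. Lazy evaluation discards only the
terms without a \emph{weak-head} normal form, so that $\lambda x.\Omega$ counts
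as a result. A still smaller set, isolated by Berarducci~\cite{Berarducci96},
is that of the \emph{mute} terms, whose outermost constructor never settles.
For example, $\Omega$ is mute, while $\Omega\,I$ is not, because no reduction
can remove its outermost application.

Each choice gives a reading of terms as possibly infinite trees: write $\bot$
if the term is undefined, and otherwise evaluate it until its outermost
constructor has settled and continue with the subterms. The three choices above
give \emph{B\"ohm}, \emph{L\'evy--Longo} and \emph{Berarducci trees}
respectively~\cite{KKSV97}. More generally, every set of \emph{meaningless
terms}~\cite{KOV99} gives a notion of tree and a $\lambda$-theory, called
\emph{B\"ohm-like}. There are uncountably many such theories~\cite{SdV05b}, and
equality of Berarducci trees is the finest.

Equality of B\"ohm trees and equality of L\'evy--Longo trees are theories of
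simple domain models~\cite{Barendregt84,Longo83}. No such model has been found
for Berarducci trees. Berarducci and Dezani-Ciancaglini~\cite{BD99} captured
these trees by an intersection type system (see also~\cite{BBDV02}), as a first
step towards a denotational semantics, and left the construction of a model
open. Severi and de Vries~\cite{SdV05a} proved that B\"ohm and L\'evy--Longo
trees are the only ones in this family that are continuous for the prefix order
on trees. This concerns one particular order, and does not exclude a model
built on some other domain. Nor can the question be settled by order alone, in
the manner of Salibra's incompleteness theorem~\cite{Salibra03}: Berarducci
trees do admit a monotone order with a least element~\cite{SdV05b}.

This paper has two results. The first one determines all the B\"ohm-like
theories that have a domain model. By a domain model we mean any reflexive cpo,
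with no assumption of algebraicity or effectivity, or any model in a class that
includes the stable and strongly stable ones. Writing $\Be$ and $\LL$ for
equality of Berarducci and L\'evy--Longo trees, we prove that every domain model
$\D$ satisfies
\[
{\Be}\subseteq\Th(\D)
\quad\Longleftrightarrow\quad
\text{the approximation theorem holds in }\D
\quad\Longleftrightarrow\quad
{\LL}\subseteq\Th(\D).
\]
So $\Be$ has no domain model, and we deduce that the two known examples are the
only consistent B\"ohm-like theories that have one.

The second result concerns \emph{easiness}. For every closed term $N$, it is
consistent to equate all the closed mute terms with $N$~\cite{Berarducci96}. A
set of terms is \emph{graph-easy} if this can be done, for every $N$, in a graph
model. Baeten and Boerboom~\cite{BB79} showed that $\{\Omega\}$ is graph-easy.
Bucciarelli, Carraro, Favro and Salibra~\cite{BCFS16} extended this to infinite
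recursive sets of mute terms, leaving open the case of the whole set. Easy
terms that resist a semantic treatment were already
known~\cite{Kerth95,CS12}, but Kerth's example is not mute, and the argument
of~\cite{CS12} does not provide mute terms. We show that the closed mute terms
can all be equated with $N$ in a graph model if and only if $N$ is unsolvable.

Both proofs use a loop which increments a counter and, at each turn, checks
that the counter is equal to itself. The check always succeeds, so its failure
branch is never needed and leaves no trace in the tree. A model sees more. In a
graph model, for instance, a type derivation describes the check by finitely
many types, which must confuse two numerals, and so the failure branch bounds
the meaning of the loop. We then use such a loop to drive a term with any
prescribed Berarducci tree.

\emph{Structure of the paper}:
Sec.~\ref{sec:prelim} fixes the notions of reduction, tree and model.
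Sec.~\ref{sec:loops} computes the meaning of loops with a counter, and
Sec.~\ref{sec:shadow} builds from them the shadow of an arbitrary term. The
equivalences above are proved in Sec.~\ref{sec:approx} and applied to
B\"ohm-like theories in Sec.~\ref{sec:classification}. Graph-easiness is the
subject of Sec.~\ref{sec:easy}.

\section{Preliminaries}
\label{sec:prelim}

This section collects the syntactic and semantic notions that we need. Anything
left undefined is as in~\cite{Barendregt84}.

\subsection{Weak-Head Reduction}

We write $I=\lambda x.x$, $K=\lambda xy.x$ and
$\Omega=(\lambda x.xx)(\lambda x.xx)$, and $\num{n}$ for the $n$-th Church
numeral. Every computable function on numerals is $\lambda$-definable. We fix
closed terms $\Succ$ and $\Eq$ with
\[
\Succ\,\num{n}\eqb\num{n+1}
\qquad\qquad
\Eq\,\num{n}\,\num{m}\,x\,y\eqb
\begin{cases}x&\text{if }n=m\\ y&\text{if }n\neq m.\end{cases}
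\]
We also fix Kleene's enumerator $E$, a closed term such that
$E\,\num{\#M}\eqb M$ for every closed $M$ with G\"odel number
$\#M$~\cite[Ch.~8]{Barendregt84}.

\emphdef{Weak-head reduction} is the deterministic relation given by
\[
(\lambda x.P)\,Q\,Q_1\cdots Q_k\;\wh\;P[x:=Q]\,Q_1\cdots Q_k\qquad(k\geq 0).
\]
The step is a \emphdef{root step} if $k=0$. A step which is not a root step
leaves the last argument unchanged. Steps remain steps when arguments are
appended, and both steps and root steps are preserved by substitution. A
\emphdef{weak-head normal form} is an abstraction or a term $x\,Q_1\cdots Q_k$.
The following are well-known consequences of standardisation and confluence.

\begin{theorem}[\cite{Barendregt84,Takahashi95}]
\label{thm:standard}
\begin{enumerate}
\item If $M\eqb x\,Q_1\cdots Q_k$, then $M\whs x\,Q'_1\cdots Q'_k$ with
$Q'_i\eqb Q_i$ for all $i$.
\item If $M$ is convertible to an abstraction, then $M\whs\lambda x.P$ for some
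$P$.
\item If $M\bs P\,Q$, then $M\whs P'\,Q'$ with $P'\bs P$ and $Q'\bs Q$.
\end{enumerate}
\end{theorem}

A \emphdef{zero term} is a term not convertible to an abstraction. A
\emphdef{top normal form} is a variable, an abstraction, or an application
$P\,Q$ with $P$ a zero term. A term is \emphdef{mute} if it does not reduce to a
top normal form. By confluence, muteness is invariant under conversion.

\begin{lemma}
\label{lem:mute}
If the weak-head reduction of $M$ has infinitely many root steps, then $M$ is
mute.
\end{lemma}

\begin{proof}
By Thm.~\ref{thm:standard}, $M$ reduces neither to a variable nor to an
abstraction. Suppose $M\bs P\,Q$ with $P$ a zero term. Then $M\whs P'\,Q'$ with
$P'\eqb P$. No reduct of $P'$ is an abstraction, so there is no root step after
$P'\,Q'$, a contradiction. \qed
\end{proof}

\subsection{Notions of Tree}

Let $\U$ be a set of terms which contains the mute terms and is closed under
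conversion. The \emphdef{$\U$-tree} of a term is defined coinductively by
\[
T_\U(M)=
\begin{cases}
\bot & \text{if }M\in\U\\
x & \text{if }M\notin\U\text{ and }M\eqb x\\
\lambda x.T_\U(P) & \text{if }M\notin\U\text{ and }M\eqb\lambda x.P\\
T_\U(P)\;T_\U(Q) & \text{if }M\notin\U\text{ and }M\eqb P\,Q
  \text{ with $P$ a zero term.}
\end{cases}
\]
It is well defined up to $\alpha$-conversion, since convertible top normal
forms have the same shape and convertible components. We write $M\sim_\U N$ for
$T_\U(M)=T_\U(N)$, so that $\U=\{M\mid M\sim_\U\Omega\}$. Taking for $\U$ the
mute terms, the terms without weak-head normal form, and the unsolvable terms,
we obtain equality of \emphdef{Berarducci}, \emphdef{L\'evy--Longo} and
\emphdef{B\"ohm trees}, written $\Be$, $\LL$ and $\Bo$. For instance,
$\Omega\LL\Omega\,I$ but $\Omega\not\Be\Omega\,I$, and
$\Omega\Bo\lambda x.\Omega$ but $\Omega\not\LL\lambda x.\Omega$.

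A \emphdef{B\"ohm-like theory} is a $\lambda$-theory of the form $\sim_\U$,
where $\U$ is moreover closed under $\Be$. The three relations above are
examples. So are the theories obtained from sets of meaningless
terms~\cite{KOV99}, with $\U$ the set of finite terms whose infinitary normal
form is $\bot$. By coinduction, every B\"ohm-like theory contains $\Be$.

The set $\A(M)$ of \emphdef{approximants} of $M$ consists of finite terms which
may contain a constant $\bot$. It is defined inductively as follows:
\begin{itemize}
\item $\bot\in\A(M)$;
\item if $M\eqb\lambda x.P$ and $A\in\A(P)$, then $\lambda x.A\in\A(M)$;
\item if $M\eqb x\,Q_1\cdots Q_k$ with $k\geq0$, and $A_i\in\A(Q_i)$ for all
$i$, then $x\,A_1\cdots A_k\in\A(M)$.
\end{itemize}
These are the finite truncations of the L\'evy--Longo tree of $M$. Thus
$M\LL N$ implies $\A(M)=\A(N)$.

\subsection{Notions of Model}

An \emphdef{ordered model} $\D$ is a $\lambda$-model whose carrier $D$ is
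partially ordered, with a least element $\bot$, and whose application
$d\cdot e$ is monotone in both arguments. We interpret the constant $\bot$ by
the least element, and we identify closed terms with their interpretations.
Notice that
\[
\bot\cdot d\;\leq\;K\cdot\bot\cdot d\;=\;\bot .
\]
We write $M\simeq N$ (resp. $M\sqsubseteq N$) if $\sem{M}_\rho=\sem{N}_\rho$
(resp. $\sem{M}_\rho\leq\sem{N}_\rho$) for every environment $\rho$. The
relation $\simeq$ is a congruence containing $\eqb$. Its restriction to terms
without $\bot$ is the \emphdef{theory} $\Th(\D)$. Allowing open terms here is
harmless, since $M\simeq N$ iff $\lambda x.M\simeq\lambda x.N$. The model is
\emphdef{trivial} if $D$ is a singleton.

A \emphdef{continuous model} is a reflexive cpo, that is, a cpo $D$ with a least
element and continuous maps $\ap:D\to[D\to D]$ and $\lam:[D\to D]\to D$ such
that $\ap\circ\lam$ is the identity. Completeness and continuity may refer
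either to directed sets or just to increasing sequences. Our proofs cover both
readings.

An element $d$ of an ordered model has \emphdef{finite rank} if the set
$\{d\cdot e\mid e\in D\}$ is finite. An ordered model is \emphdef{finitary} if
it is directed complete, application preserves directed suprema in each
argument, and every $\sem{\lambda x.P}_\rho$ is the supremum of a directed set
of elements of finite rank.

The basic examples are the \emphdef{graph models}. Here one is given an infinite
set of \emph{types} and an injection sending a finite set of types $a$ and a
type $\alpha$ to a type $a\to\alpha$. The elements of the model are the sets of
types, and
\begin{gather*}
d\cdot e=\{\alpha\mid (a\to\alpha)\in d\text{ for some finite }a\subseteq e\}\\
\sem{\lambda x.P}_\rho=\{a\to\alpha\mid\alpha\in\sem{P}_{\rho[x:=a]}\}.
\end{gather*}
Finite sets of types have finite rank, so graph models are finitary. Reflexive
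Scott domains and reflexive continuous lattices are finitary too, because each
continuous function on them is a directed supremum of finite joins of step
functions. The same holds for the stable and strongly stable
models~\cite{Berry78,BE91}, where each morphism is a directed supremum of
morphisms with finite trace.

A \emphdef{domain model} is a model which is continuous or finitary. In both
cases increasing sequences have suprema, and application preserves them in each
argument.

\section{Loops with a Counter}
\label{sec:loops}

This section introduces the terms on which both results rest, and bounds their
interpretation from above. Let
\[
W=\lambda w\,g\,n.\;g\,n\,n\,(w\,w\,g\,(\Succ\,n))
\qquad\text{and}\qquad L=W\,W .
\]
For all terms $G$ and $N$ we have, in three steps of which the last is a root
step,
\begin{equation}
\label{eq:unfold}
L\,G\,N\;\whs\;G\,N\,N\,(L\,G\,(\Succ\,N)).
\end{equation}
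Given terms $F$ and $R$, and fresh variables $n$ and $m$, the \emphdef{test} and
the \emphdef{loop} with \emphdef{body} $F$ and \emphdef{failure branch} $R$ are
\[
G_{F,R}=\lambda n\,m.\;\Eq\,n\,m\,F\,R
\qquad\text{and}\qquad
\Loop(F,R)=L\,G_{F,R}.
\]
The loop applies the test only to two equal numerals. Therefore
\begin{equation}
\label{eq:turn}
\Loop(F,R)\,\num{n}\;\eqb\;F\,(\Loop(F,R)\,\num{n+1}),
\end{equation}
whatever $R$ is. For elements $f$ and $e$ of a model, we write $f^k(e)$ for
$f\cdot(\cdots(f\cdot e)\cdots)$ with $k$ occurrences of $f$. The next lemma
says that an approximate test which fails once is enough to bound the loop.

\begin{lemma}
\label{lem:cut}
Let $f,r,g$ be elements of an ordered model and let $k\geq0$. Suppose that
$g\cdot\num{i}\cdot\num{i}\leq f$ for all $i<k$, and
$g\cdot\num{k}\cdot\num{k}\leq r$. Then
$L\cdot g\cdot\num{0}\leq f^k(r\cdot d)$ for some $d$.
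\end{lemma}

\begin{proof}
Let $d_i=L\cdot g\cdot\num{i}$. By~(\ref{eq:unfold}),
$d_i=g\cdot\num{i}\cdot\num{i}\cdot d_{i+1}$. Hence $d_i\leq f\cdot d_{i+1}$ for
$i<k$, and $d_k\leq r\cdot d_{k+1}$. The result follows by monotonicity. \qed
\end{proof}

\subsection{Loops in Finitary Models}

In a finitary model, approximate tests that fail are provided by the pigeonhole
principle.

\begin{lemma}
\label{lem:finitary}
In a finitary model, let $f=\sem{F}_\rho$ and $r=\sem{R}_\rho$. Every upper
bound of $\{f^k(r\cdot d)\mid k\geq0,\ d\in D\}$ is above
$\sem{\Loop(F,R)\,\num{0}}_\rho$.
\end{lemma}

\begin{proof}
Let $G=\sem{G_{F,R}}_\rho$, and let $g\leq G$ have finite rank. There are $n<k$
such that $g\cdot\num{n}=g\cdot\num{k}$. Then
\[
g\cdot\num{k}\cdot\num{k}\;=\;g\cdot\num{n}\cdot\num{k}\;\leq\;
G\cdot\num{n}\cdot\num{k}\;=\;r .
\]
Moreover, $g\cdot\num{i}\cdot\num{i}\leq G\cdot\num{i}\cdot\num{i}=f$ for all
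$i$. By Lem.~\ref{lem:cut}, $L\cdot g\cdot\num{0}\leq f^k(r\cdot d)$ for some
$d$. Since $G$ is a directed supremum of such elements $g$, the element
$L\cdot G\cdot\num{0}$ is the supremum of the corresponding elements
$L\cdot g\cdot\num{0}$. \qed
\end{proof}

\subsection{Loops in Continuous Models}

An arbitrary reflexive cpo need not have enough elements of finite rank. When
the failure branch is $\bot$, we can construct the approximate tests directly.

A subset of $D$ is \emphdef{closed} if it is downward closed and contains the
suprema of its directed subsets (or of its increasing sequences, in the second
reading). Intersections of closed sets are closed, and $\{d\mid h(d)=\bot\}$ is
closed for every continuous $h$. Moreover, redefining a continuous function to
be $\bot$ on a closed set gives a continuous function. Indeed, the result is
monotone because the set is downward closed, and if a supremum lies outside the
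set, then so do all sufficiently large members of the family.

\begin{lemma}
\label{lem:continuous}
In a continuous model, let $f=\sem{F}_\rho$. Then
$\sem{\Loop(F,\bot)\,\num{0}}_\rho\leq\bigsqcup_k f^k(\bot)$.
\end{lemma}

\begin{proof}
Let $\gamma(d,e)=\Eq\cdot d\cdot e\cdot f\cdot\bot$. Let $C_k$ be the least
closed set containing $\num{n}$ for all $n\geq k$, and let $C=\bigcap_k C_k$.

We first show that $\gamma$ is $\bot$ on $C\times C$. For each $n$, the closed
set $\{e\mid\gamma(\num{n},e)=\bot\}$ contains $\num{m}$ for all $m>n$. It
therefore contains $C_{n+1}$, and hence $C$. Now fix $e\in C$. We have just seen
that the closed set $\{d\mid\gamma(d,e)=\bot\}$ contains every numeral. So it
contains $C_0$, and hence $C$.

Next, define
\[
\gamma_k(d,e)=
\begin{cases}
\bot&\text{if }d\in C_k\text{ and }e\in C_k\\
\gamma(d,e)&\text{otherwise.}
\end{cases}
\]
Each $\gamma_k$ is continuous in each argument. The sequence $(\gamma_k)_k$ is
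increasing, because $(C_k)_k$ is decreasing. Its supremum is $\gamma$: outside
$C\times C$ it is eventually equal to $\gamma$, and on $C\times C$ all these
functions are $\bot$. By continuity of $\lam$, the elements
\[
g_k=\lam\bigl(d\mapsto\lam(e\mapsto\gamma_k(d,e))\bigr)
\]
form an increasing sequence with supremum $\sem{G_{F,\bot}}_\rho$. We have
$g_k\cdot\num{i}\cdot\num{i}\leq f$ for all $i$, and
$g_k\cdot\num{k}\cdot\num{k}=\bot$ since $\num{k}\in C_k$. By
Lem.~\ref{lem:cut} and $\bot\cdot d=\bot$, we get
$L\cdot g_k\cdot\num{0}\leq f^k(\bot)$. It remains to take the supremum over
$k$. \qed
\end{proof}

\begin{corollary}
\label{cor:loop}
In a domain model, let $f=\sem{F}_\rho$. Then
$\sem{\Loop(F,\bot)\,\num{0}}_\rho=\bigsqcup_k f^k(\bot)$.
\end{corollary}

\begin{proof}
One inequality is Lem.~\ref{lem:continuous}, or Lem.~\ref{lem:finitary} with
$r=\bot$. For the other, (\ref{eq:turn}) shows that the left-hand side equals
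$f^k(\sem{\Loop(F,\bot)\,\num{k}}_\rho)$, which is above $f^k(\bot)$. \qed
\end{proof}

The test cannot be dispensed with: as Park observed~\cite{Park76}, an ordinary
fixed point combinator need not compute this supremum.

\section{The Shadow of a Term}
\label{sec:shadow}

We now associate with every term $M$ a term $M^\sharp$ which has the same
Berarducci tree and is driven by a loop with a counter. The term $M^\sharp$
cannot simply compute this tree node by node, because one cannot detect in
finite time that a term is a zero term. Instead, it reproduces the stack
operations performed while evaluating $M$, including those that are later
undone.

\subsection{A Stack Machine}

We split the variables into two infinite decidable sets, the \emphdef{ordinary}
and the \emphdef{reserved} ones. The splitting can be chosen so that any given
term uses only ordinary variables. We fix a computable capture-avoiding
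substitution that introduces only ordinary variables.

A \emphdef{state} is a pair $(H,\pi)$ of a term and a finite list of terms, the
\emphdef{stack}, all of them written with ordinary variables. The transitions
are those of Krivine's machine~\cite{Krivine07}, with substitution in place of
environments:
\[
\begin{array}{rcl@{\qquad}l}
(P\,Q,\ \pi)&\leadsto&(P,\ Q:\pi)&\text{(\emphdef{push})}\\
(\lambda x.P,\ Q:\pi)&\leadsto&(P[x:=Q],\ \pi)&\text{(\emphdef{pop})}
\end{array}
\]
The final states are those of the forms $(x,\pi)$ and $(\lambda x.P,\epsilon)$,
where $\epsilon$ is the empty list. The \emphdef{run} of $H$ is the maximal
sequence of transitions starting at $(H,\epsilon)$.

Read a state as its term applied to its stack. Then a push changes nothing, and
a pop is a weak-head step, which is a root step exactly when it empties the
stack. Only finitely many pushes can occur in a row, so the run of $H$ follows
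its weak-head reduction. By Thm.~\ref{thm:standard} we obtain:

\begin{remark}
\label{rem:zero}
$H$ is a zero term iff its run does not end in a state
$(\lambda x.P,\epsilon)$.
\end{remark}

Given a state $s$, let $\code{s}$ be the Church numeral of its G\"odel number,
and let $\vec{x}_s$ list its free variables in a fixed computable order. For a
term $X$ whose free variables are reserved, we write
\[
X\st{s}=X\,\code{s}\,\vec{x}_s
\]
and we define $B_s(X)$ by cases, $z$ being a fresh variable:
\[
\begin{array}{l@{\ }c@{\ }l}
B_{(x,\,\pi)}(X)&=&x\\[2pt]
B_{(\lambda x.P,\,\epsilon)}(X)&=&\lambda x.\,X\st{P,\epsilon}\\[2pt]
B_{(P\,Q,\,\pi)}(X)&=&X\st{P,\,Q:\pi}\;\bigl(X\st{Q,\epsilon}\bigr)\\[2pt]
B_{(\lambda x.P,\,Q:\pi)}(X)&=&\lambda z.\,X\st{P[x:=Q],\,\pi}.
\end{array}
\]
Thus a push creates an actual argument, and a pop consumes one. The consumed
argument can be thrown away, since the code of the next state already accounts
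for it.

For a reserved variable $u$, the term $\lambda u\,\vec{x}_s.B_s(u)$ is closed
and computable from $s$. Let $J$ be a closed term mapping $\code{s}$ to the
numeral of its G\"odel number, and let $\Phi=\lambda u\,n.\,E\,(J\,n)\,u$. Then
\begin{equation}
\label{eq:phi}
(\Phi\,X)\st{s}\;\eqb\;B_s(X).
\end{equation}
Finally, fix a reserved variable $v$ and put
\[
G=G_{\Phi,v}\qquad\quad Y=\Loop(\Phi,v)=L\,G\qquad\quad Y_n=Y\,\num{n}.
\]
The \emphdef{shadow} of $M$ is $M^\sharp=Y_0\st{M,\epsilon}$.
By~(\ref{eq:turn}) and~(\ref{eq:phi}),
\begin{equation}
\label{eq:shadow}
Y_n\st{s}\;\eqb\;B_s(Y_{n+1}).
\end{equation}

\subsection{Shadows Have the Right Tree}

Conversions such as~(\ref{eq:shadow}) are not enough to prove that a term is
mute or zero, so we first follow the actual weak-head reduction. A
\emphdef{copy} of $Y_n\st{s}$ is a term $Y\,N\,S\,\vec{Z}$ such that
$N\eqb\num{n}$, $S\eqb\code{s}$, and $\vec{Z}\eqb\vec{x}_s$ componentwise.

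\begin{lemma}
\label{lem:simulation}
Let $C$ be a copy of $Y_n\st{s}$ and let $s\leadsto s'$.
\begin{enumerate}
\item If the transition pushes $Q$, then $C\whs C'\,R$ in at least one step,
where $C'$ is a copy of $Y_{n+1}\st{s'}$ and $R\eqb Y_{n+1}\st{Q,\epsilon}$.
\item If the transition is a pop, then for every $R$ there is a reduction
$C\,R\whs C'$ containing a root step, where $C'$ is a copy of
$Y_{n+1}\st{s'}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C=Y\,N\,S\,\vec{Z}$, and let $u$ and $z$ be fresh reserved variables. Put
$V=G\,N\,N\,u\,S\,\vec{Z}$. By~(\ref{eq:unfold}), $C$ reduces in three
weak-head steps to $V[u:=Y\,(\Succ\,N)]$. Since $G\,N\,N\eqb\Phi$, we have
$V\eqb B_s(u)$ by~(\ref{eq:phi}).
\begin{enumerate}
\item Here $V\eqb u\,\code{s'}\,\vec{x}_{s'}\,(u\st{Q,\epsilon})$. By
Thm.~\ref{thm:standard}, $V\whs u\,S'\,\vec{Z}'\,R'$, with arguments convertible
to the displayed ones. Substituting $Y\,(\Succ\,N)$ for $u$ gives the result.
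\item Here $V\,z\eqb u\,\code{s'}\,\vec{x}_{s'}$. By Thm.~\ref{thm:standard},
$V\,z\whs u\,S'\,\vec{Z}'$, again with convertible arguments. The last argument
of this reduct is convertible to a numeral or to an ordinary variable, so it is
not $z$. Hence the reduction contains a root step. Substituting $Y\,(\Succ\,N)$
for $u$ and $R$ for $z$ gives the result. \qed
\end{enumerate}
\end{proof}

\begin{theorem}
\label{thm:shadow}
For every term $M$ written with ordinary variables, $M^\sharp\Be M$.
\end{theorem}

\begin{proof}
Call a state $(H,\pi)$ \emph{admissible} if $\pi=\epsilon$ or $H$ is a zero
term. We prove that $Y_n\st{H,\pi}\Be H$ for every admissible state and every
$n$.

Let $(H_i,\pi_i)_i$ be the run of $H$. Appending $\pi$ below each stack gives a
sequence of transitions through the states $s_i=(H_i,\pi_i\pi)$. By
Lem.~\ref{lem:simulation} and induction on $i$, the weak-head reduction of
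$Y_n\st{H,\pi}$ goes through terms $C_i\,\vec{R}_i$, where $C_i$ is a copy of
$Y_{n+i}\st{s_i}$ and $\vec{R}_i$ has the same length as $\pi_i$. Each
transition accounts for at least one step, and each pop that empties $\pi_i$
accounts for a root step.

We first note the following.
\begin{center}
$(\ast)$\qquad If $H$ is a zero term, then so is $Y_n\st{H,\pi}$.
\end{center}
Indeed, by Rem.~\ref{rem:zero} the run of $H$ is infinite or ends in a state
$(x,\pi_i)$. In the first case $Y_n\st{H,\pi}$ has an infinite weak-head
reduction, and Thm.~\ref{thm:standard} applies. In the second case it is
convertible to $x\,\vec{R}_i$ by~(\ref{eq:shadow}).

We now compare the two trees. If $\pi_i=\epsilon$ for infinitely many $i$, then
both $H$ and $Y_n\st{H,\pi}$ are mute by Lem.~\ref{lem:mute}, and both trees are
$\bot$. Otherwise, let $i$ be the last index with $\pi_i=\epsilon$, and let
$m=n+i+1$. Then $H\eqb H_i$ and, by~(\ref{eq:shadow}),
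$Y_n\st{H,\pi}\eqb B_{(H_i,\pi)}(Y_m)$. We analyse the form of $H_i$.
\begin{itemize}
\item $H_i=x$. Then both terms are convertible to $x$.
\item $H_i=\lambda x.P$. Then $H$ is not a zero term, so $\pi=\epsilon$ by
admissibility. The two terms are convertible to $\lambda x.P$ and
$\lambda x.Y_m\st{P,\epsilon}$, and the state $(P,\epsilon)$ is admissible.
\item $H_i=P\,Q$. The run pushes $Q$ and, by the choice of $i$, never pops it.
So the run of $P$ does not end in an abstraction with an empty stack, and $P$ is
a zero term by Rem.~\ref{rem:zero}. The states $(P,Q:\pi)$ and $(Q,\epsilon)$
are thus admissible. The two terms are convertible to
\[
P\;Q\qquad\text{and}\qquad Y_m\st{P,\,Q:\pi}\;\bigl(Y_m\st{Q,\epsilon}\bigr),
\]
and both are top normal forms, the second one by $(\ast)$.
\end{itemize}
In each case the two trees have the same root, and their immediate subtrees come
from pairs of terms of the form under consideration. The claim follows by
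coinduction. \qed
\end{proof}

\section{Characterising Approximation}
\label{sec:approx}

This section proves the equivalences announced in the introduction. A model
\emphdef{satisfies the approximation theorem} if, for all $M$ and $\rho$, the
element $\sem{M}_\rho$ is the least upper bound of
$\{\sem{A}_\rho\mid A\in\A(M)\}$. That it is an upper bound is standard. We
include a proof which uses only monotonicity of application, so that it also
applies to the stable order.

\begin{lemma}
\label{lem:below}
In an ordered model, $A\sqsubseteq M$ for every $A\in\A(M)$.
\end{lemma}

\begin{proof}
It suffices to find terms $F,R_1,\ldots,R_r$ such that
$M\eqb F\,R_1\cdots R_r$ and $A\simeq F\,\bot\cdots\bot$. We proceed by
induction on $A$.
\begin{itemize}
\item $A=\bot$. Take $F=I$ and $R_1=M$.
\item $A=x\,A_1\cdots A_k$, with $M\eqb x\,Q_1\cdots Q_k$. Let $F_i$ and
$\vec{R}_i$ be given for $A_i$ and $Q_i$. Take
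$F=\lambda\vec{z}_1\ldots\vec{z}_k.\,x\,(F_1\,\vec{z}_1)\cdots(F_k\,\vec{z}_k)$
and the concatenation of the lists $\vec{R}_i$.
\item $A=\lambda x.A'$, with $M\eqb\lambda x.P$. Let $F'$ and
$R'_1,\ldots,R'_r$ be given for $A'$ and $P$. Take
$F=\lambda z_1\ldots z_r\,x.\,F'\,(z_1\,x)\cdots(z_r\,x)$ and
$R_j=\lambda x.R'_j$, and use $\bot\,x\simeq\bot$. \qed
\end{itemize}
\end{proof}

Replacing the loop of a shadow by finitely many turns produces an approximant.
Let $X_0=\bot$ and $X_{k+1}=\Phi\,X_k$.

\begin{lemma}
\label{lem:finite}
In an ordered model, for every $k$ and every $M$ written with ordinary
variables, there is $A\in\A(M)$ such that $X_k\st{M,\epsilon}\simeq A$.
\end{lemma}

\begin{proof}
By strong induction on $k$. Let $(H_i,\pi_i)_i$ be the run of $M$.
By~(\ref{eq:phi}), $X_{j+1}\st{s}\eqb B_s(X_j)$. Hence, for every $i\leq k$ such
that the $i$-th state exists,
\[
X_k\st{M,\epsilon}\;\eqb\;X_{k-i}\st{H_i,\pi_i}\;\vec{R}_i,
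\]
where $\vec{R}_i$ is obtained from $\pi_i$ by replacing each entry $Q$ by
$X_j\st{Q,\epsilon}$ for some $j<k$. There are three cases.
\begin{itemize}
\item The run has at least $k$ transitions. Taking $i=k$ gives a term headed by
$\bot$, so $A=\bot$ works.
\item The run ends in $(x,\pi_i)$ with $i<k$. Then $M$ is convertible to $x$
applied to $\pi_i$, and $X_k\st{M,\epsilon}\eqb x\,\vec{R}_i$. Apply the
induction hypothesis to each entry of $\vec{R}_i$.
\item The run ends in $(\lambda x.P,\epsilon)$ after $i<k$ transitions. Then
$M\eqb\lambda x.P$ and
$X_k\st{M,\epsilon}\eqb\lambda x.X_{k-i-1}\st{P,\epsilon}$. Apply the induction
hypothesis to $P$. \qed
\end{itemize}
\end{proof}

\begin{theorem}
\label{thm:approx}
For a domain model $\D$, the following are equivalent:
\begin{enumerate}
\item ${\Be}\subseteq\Th(\D)$;
\item $\D$ satisfies the approximation theorem;
\item ${\LL}\subseteq\Th(\D)$.
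\end{enumerate}
\end{theorem}

\begin{proof}
$1\Rightarrow2$) Let $M$ be a term, which we may assume to be written with
ordinary variables, and let $\rho'=\rho[v:=\bot]$. Then
\[
\begin{array}{rcl@{\qquad}l}
\sem{M}_\rho&=&\sem{M}_{\rho'}&\text{($v$ does not occur in $M$)}\\[2pt]
&=&\sem{M^\sharp}_{\rho'}&\text{(Thm.~\ref{thm:shadow} and the hypothesis)}\\[2pt]
&=&\sem{(\Loop(\Phi,\bot)\,\num{0})\st{M,\epsilon}}_\rho&\text{(definition of $M^\sharp$)}\\[2pt]
&=&\bigsqcup_k\sem{X_k\st{M,\epsilon}}_\rho&\text{(Cor.~\ref{cor:loop} and continuity).}
\end{array}
\]
By Lem.~\ref{lem:finite}, every upper bound of
$\{\sem{A}_\rho\mid A\in\A(M)\}$ is above $\sem{M}_\rho$. By
Lem.~\ref{lem:below}, $\sem{M}_\rho$ is itself an upper bound.

$2\Rightarrow3$) Terms with the same L\'evy--Longo tree have the same
approximants.

$3\Rightarrow1$) We have ${\Be}\subseteq{\LL}$. \qed
\end{proof}

\begin{corollary}
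\label{cor:gap}
No $\lambda$-theory which contains $\Be$ but not $\LL$ is the theory of a domain
model. In particular, equality of Berarducci trees has no domain model.
\end{corollary}

\begin{proof}
The first statement is the implication $1\Rightarrow3$. For the second, recall
that $\Omega\LL\Omega\,I$ and $\Omega\not\Be\Omega\,I$. \qed
\end{proof}

\section{B\"ohm-Like Theories with a Domain Model}
\label{sec:classification}

Under the approximation theorem, the set of undefined terms depends only on the
value of $\lambda x.\bot$. This leaves room for two B\"ohm-like theories, and
both are known to occur.

\begin{theorem}[\cite{Barendregt84,Longo83}]
\label{thm:known}
\begin{enumerate}
\item There is a graph model whose theory is $\Bo$.
\item There is a continuous model whose theory is $\LL$.
\end{enumerate}
\end{theorem}

We can now state our first main result.

\begin{theorem}
\label{thm:classification}
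A consistent B\"ohm-like theory is the theory of a domain model iff it is $\Bo$
or $\LL$.
\end{theorem}

\begin{proof}
$\Leftarrow$) By Thm.~\ref{thm:known}.

$\Rightarrow$) Let ${\sim_\U}=\Th(\D)$ be consistent, so that $\D$ is not
trivial. Since ${\Be}\subseteq{\sim_\U}$, Thm.~\ref{thm:approx} shows that $\D$
satisfies the approximation theorem. The only approximant of a term without
weak-head normal form is $\bot$. Hence $\Omega\simeq\bot$, so that
$\U=\{M\mid M\simeq\bot\}$, and $\U$ contains all the terms without weak-head
normal form.

Next, $\U$ contains no solvable term. Indeed, let $M$ be solvable, with free
variables $x_1,\ldots,x_r$. Then
$(\lambda x_1\ldots x_r.M)\,P_1\cdots P_k\eqb I$ for some terms $P_i$, and we
may assume $k\geq r$ by appending copies of $I$. If $M\simeq\bot$, then
$I\simeq\bot$. So $d=I\cdot d=\bot$ for every $d$, and $\D$ is trivial.

There are now two cases.
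\begin{itemize}
\item $\lambda x.\bot\simeq\bot$. The approximants of an unsolvable term have
the form $\lambda x_1\ldots x_k.\bot$, so they all denote $\bot$. Thus $\U$ is
the set of unsolvable terms, and the theory is $\Bo$.
\item $\lambda x.\bot\not\simeq\bot$. Suppose that some $M\in\U$ has a weak-head
normal form. As $M$ is unsolvable, $M\eqb\lambda x.P$, with $x$ not free in $M$.
Then $P\simeq M\,x\simeq\bot$, so $\lambda x.\bot\simeq M\simeq\bot$, a
contradiction. Thus $\U$ is the set of terms without weak-head normal form, and
the theory is $\LL$. \qed
\end{itemize}
\end{proof}

\section{Mute Terms and Graph-Easiness}
\label{sec:easy}

We turn to our second result, in which only closed terms are equated and nothing
is assumed about trees. For a closed term $Q$, consider the closed term
\[
\Omega_Q=\Loop(I,\,K\,Q)\;\num{0}.
\]
Its evaluation does nothing but count, and never reaches $Q$.

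\begin{lemma}
\label{lem:omegaQ}
The term $\Omega_Q$ is mute, and $\Omega_Q\sqsubseteq Q$ in every finitary
model.
\end{lemma}

\begin{proof}
Let $G'=G_{I,KQ}$, let $N$ be convertible to a numeral, and let $u$ be fresh.
Then $G'\,N\,N\,u\eqb u$, so $G'\,N\,N\,u\whs u$ by Thm.~\ref{thm:standard}.
Together with~(\ref{eq:unfold}), this gives a reduction
$L\,G'\,N\whs L\,G'\,(\Succ\,N)$ containing a root step. By
Lem.~\ref{lem:mute}, $\Omega_Q$ is mute. The inequality is
Lem.~\ref{lem:finitary}, since $I^k(K\cdot Q\cdot d)=Q$ for all $k$ and $d$.
\qed
\end{proof}

\begin{theorem}
\label{thm:easy}
For a closed term $N$, the following are equivalent:
\begin{enumerate}
\item some graph model equates every closed mute term with $N$;
\item some non-trivial finitary model equates every closed mute term with $N$;
\item $N$ is unsolvable.
\end{enumerate}
In particular, the set of closed mute terms is not graph-easy.
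\end{theorem}

\begin{proof}
$1\Rightarrow2$) Graph models are finitary and non-trivial.

$2\Rightarrow3$) Suppose that $N$ is solvable, say $N\,P_1\cdots P_k\eqb I$, and
let $Q=\lambda x_1\ldots x_k.\,K\,I$. Take a finitary model in which
$\Omega_Q\simeq N$. By Lem.~\ref{lem:omegaQ}, $N\sqsubseteq Q$. Applying both
sides to $P_1,\ldots,P_k$ gives $I\leq K\cdot I$. Hence
$d=I\cdot d\leq K\cdot I\cdot d=I$ for every $d$. In particular
$K\cdot d\leq I$, so $d=K\cdot d\cdot e\leq I\cdot e=e$ for all $d$ and $e$. The
model is therefore trivial.

$3\Rightarrow1$) Mute terms are unsolvable, and the graph model of
Thm.~\ref{thm:known} equates all the unsolvable terms. \qed
\end{proof}

The proof shows that the failure already occurs for one explicit term. Being
closed and mute, $\Omega_{KI}$ can be consistently equated with any closed
term~\cite{Berarducci96}. Yet $\Omega_{KI}\simeq I$ holds in no graph model, and
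in no non-trivial reflexive Scott domain, stable model or strongly stable model.

\section{Conclusion}

A domain model that identifies the terms with the same Berarducci tree must
interpret every term as the limit of its L\'evy--Longo approximants. The
restriction to B\"ohm and L\'evy--Longo trees, found in~\cite{SdV05a} for the
prefix order, is therefore a property of domain semantics as a whole. It comes
from a test which evaluation always passes, and which the model reaches as a
limit of tests that fail.

Our hypotheses on models are used only in Sec.~\ref{sec:loops} and in passing to
suprema. They cover the filter models in which every continuous function is
representable, but not filter models in general. We do not know whether one of
the remaining filter models has theory $\Be$. Likewise, Thm.~\ref{thm:easy} is
proved for finitary models, and we have not extended it to arbitrary reflexive
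cpos.

Finally, the terms $\Omega_Q$ rely on an unbounded counter. It would be
interesting to know whether the closed mute terms whose weak-head reduction is
eventually periodic form a graph-easy set.

\end{document}
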